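\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Good Approximations in Small Tubes]{Good Approximations in Small Tubes and Applications to Fractional Onsager--Machlup Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that the solution of a differential equation driven by fractional Brownian motion stays in a thin tube around a given curve. For additive noise we obtain the Onsager--Machlup functional for every Hurst parameter $H\in(0,1)$, in every dimension, for the uniform norm and for all H\"older norms of order less than $H$. Earlier results required $H>1/4$ and a restricted range of norms. For elliptic multiplicative noise, with no commutation assumption, we obtain it for all $H>1/2$. In contrast with the Brownian case, it contains no curvature term. The proofs rest on approximation estimates which survive conditioning on a small ball.
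\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $d$-dimensional fractional Brownian motion on $[0,1]$, with Hurst parameter $H$ and Cameron--Martin space $\HH$. Consider the equation on $\R^d$
\begin{equation}\label{SDE}
dY_t=V_0(Y_t)\,dt+\sum_{i=1}^dV_i(Y_t)\,dB^i_t,\qquad Y_0=x.
\end{equation}
A support theorem tells us which curves $\phi$ are surrounded by tubes of positive probability. The Onsager--Machlup problem asks for the weights of these tubes: divide the probability that $Y$ stays within distance $\delta$ of $\phi$ by the probability that $B$ stays within distance $\delta$ of $0$, and let $\delta\to0$.

For $H=1/2$ the answer is due to Takahashi and Watanabe \cite{TW} and to Fujita and Kotani \cite{FK}. If the generator is $\frac12\Delta+b$ for some Riemannian metric, and tubes are measured in this metric, the limit is
\[
\exp\int_0^1\Big(-\frac12|\dot\phi_t-b(\phi_t)|^2-\frac12\dv b(\phi_t)+\frac1{12}\mathrm{Scal}(\phi_t)\Big)dt .
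\]
Other curves and norms were treated in \cite{SZ,Ca,LZ}.

For $H\neq1/2$, Moret and Nualart \cite{MN} solved the problem for scalar additive noise under the following restrictions. When $1/4<H<1/2$, they allow the uniform norm and H\"older norms of order less than $H-1/4$. When $H>1/2$, they allow H\"older norms of order between $H-1/2$ and $H-1/4$. Maayan \cite{Ma} studied the multidimensional equation. Recent work of Zhu, Jiang and Li \cite{ZJL1,ZJL2} covers degenerate systems with deterministic time-dependent noise intensity, again for $H>1/4$. To our knowledge, two cases have remained open: the range $H\le1/4$, and non-commuting vector fields for any $H\ne1/2$. In the first, the exponential martingale inequality is too weak to pay for the small ball. In the second, Girsanov's theorem does not reduce $Y$ to the noise.

We settle the first case, and the second one for $H>1/2$. In both, the limit is
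\begin{equation}\label{OM}
\exp\Big(-\frac12|h|_\HH^2-\frac12\int_0^1\Big(\dv V_0+\sum_i\dot h^i_t\dv V_i\Big)(\phi_t)\,dt\Big),
\end{equation}
where $h$ is the control which steers \eqref{SDE} along $\phi$. The divergence is that of the metric making $V_1,\dots,V_d$ orthonormal, and the sum is absent for additive noise. We prove nothing about non-commuting vector fields when $H<1/2$.

Our approximations resemble those of Coutin, Friz and Victoir \cite{CFV}. They call a sequence $x_n$ of smooth approximations of a rough path $x$ \emph{good} if it converges jointly with $x$. Thus the mixed integrals $\int x\,dx_n$ converge, and not only $\int x_n\,dx_n$. One may then compute integrals against $x_n$, where adaptedness plays no role, and translate $x_n$ away at the cost of a small remainder. They use this for anticipating equations and for a support theorem.

Conditioning on a tube is another way of anticipating. We show that suitable approximations, at a scale which is a power of $\delta$, are good under it in an analogous sense. The mixed integrals are then estimated path by path. For multiplicative noise, we rotate the noise, translate away a smooth approximation of the curvature term, and show that the tube does not feel what is left.

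Several ingredients are borrowed. Playing exponential martingales against small balls, and using sign symmetries and trace class operators for quadratic terms, are the methods of \cite{SZ,Ca,Ha,MN}. Normal coordinates and rotations of the noise are classical in the Brownian case \cite{TW}.

Section 2 collects facts on the noise and on conditioning. Section 3 introduces good approximations and gives two examples. The main results, Theorems \ref{add} and \ref{mult}, are in Section 4. Two analytic computations are left to the appendices.

\section{Fractional Brownian Motion in a Small Tube}

\subsection{Analytic preliminaries}

Throughout, $\alpha=\frac12-H$, $\eta>0$ is small, and $\beta=H-\eta$. Paths are defined on $[0,T]$, with $T=1$ unless stated otherwise, and are extended by zero to negative times. We write $\|f\|_\gamma$ for the H\"older seminorm, $0<\gamma<1$, and
\[
\Delta_\tau f_t=f_t-f_{t-\tau},\qquad [f]_p=\sup_{\tau>0}\tau^{-\beta}\|\Delta_\tau f\|_{L^p(0,T)},\qquad f^{(r)}_t=\frac1r\int_{t-r}^tf_s\,ds .
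\]
If $f_0=0$, then $[f]_2\le[f]_\infty=\|f\|_\beta$, and for $\gamma<\beta$
\begin{equation}\label{interp}
\|f\|_\gamma\le2\|f\|_\infty^{1-\gamma/\beta}\|f\|_\beta^{\gamma/\beta}.
\end{equation}
Let $I^a$ be the Riemann--Liouville operator based at $0$. For $-1<a<0$ it is given by Marchaud's formula
\begin{equation}\label{Mar}
I^af_t=-\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}\Delta_\tau f_t\,d\tau .
\end{equation}
By the Hardy--Littlewood theorem \cite{SKM}, if $f_0=0$ and $\gamma,\gamma+a\in(0,1)$, then $I^af_0=0$ and
\begin{equation}\label{HL}
\|I^af\|_{\gamma+a}\le C\|f\|_\gamma .
\end{equation}

\subsection{The noise}

Let $W$ be a two-sided $d$-dimensional Brownian motion in a filtration $(\mathcal F_t)$, and write $W(e)=\int e\,dW$. We take
\[
B_t=W(k_t),\qquad k_t(s)=\frac{(t-s)_+^{-\alpha}-(-s)_+^{-\alpha}}{\Gamma(1-\alpha)} .
\]
This differs from the standard normalization by a constant factor, to which our theorems are insensitive. On $[0,1]$,
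\begin{equation}\label{rep}
B=I^{-\alpha}W+S,\qquad S_t=\int_0^tW(\zeta_r)\,dr,
\end{equation}
where $\zeta_r=\partial_rk_r\,1_{(-\infty,0)}$ has $L^2$ norm $Cr^{H-1}$. In particular $S$ is $\mathcal F_0$-measurable.

Let $\Pi$ be the projection of $L^2(\R)$ on the closed span of the $k_t$, $t\in[0,1]$. One has $\HH=I^{1-\alpha}L^2(0,1)$, with equivalent norms \cite{DU}. For $h\in\HH$ we write $h=I^{1-\alpha}\hat h$, so that $|h|_\HH=\|\Pi\hat h\|_{L^2}$. Elements of $\HH$ are $H$-H\"older and belong to the Sobolev space $W^{s,2}$, where $s=\min(1,H+\frac12)$. When $H>1/2$, Plancherel's theorem gives
\begin{equation}\label{CM}
\|\Delta_\tau\dot h\|_{L^2}\le C\tau^{H-1/2}|h|_\HH,\qquad\|\Delta_\tau^2h\|_{L^2}\le C\tau^{H+1/2}|h|_\HH .
\end{equation}

We use the theorems of Fernique and Borell, and the log-concavity of Gaussian measures \cite{Bo}. We also use the small ball estimates \cite{KLS,LS}
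\begin{equation}\label{SB}
\PP(\|B\|_\infty\le\delta)\ge e^{-C\delta^{-1/H}},\qquad\PP(\|B\|_\gamma\le\delta)\ge e^{-C\delta^{-1/(H-\gamma)}}\quad(\gamma<H).
\end{equation}
Finally, Royen's correlation inequality \cite{Ro} states that $\PP(K\cap K')\ge\PP(K)\PP(K')$ for symmetric convex measurable sets of a centered Gaussian space.

\subsection{Conditioning}

\begin{definition}
A family $(K_\delta)$ of Borel sets of paths is \emph{admissible of order} $m\ge1$ if each $K_\delta$ is convex, is invariant under the change of sign of any one coordinate, lies in $\{\|\cdot\|_\infty\le C\delta\}$, and satisfies $\PP(B\in K_\delta)\ge\exp(-C\delta^{-m})$.

We write $\E_\delta$ for expectation given $B\in K_\delta$. A family of random variables $F=F_\delta$ is \emph{negligible} if $\E_\delta e^{p|F|}\to1$ as $\delta\to0$, for every $p>0$. A family $\Theta=\Theta_\delta$ is \emph{tame} if $\sup_\delta\E_\delta e^{c\Theta^2}<\infty$ for some $c>0$.
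\end{definition}

Both classes are stable under sums. If $\Theta$ is tame and $c>0$, then $\delta^c\Theta^2$ is negligible. The Cauchy--Schwarz and Jensen inequalities also give the following criterion.
\begin{itemize}
\item[$(*)$] $F$ is negligible if, for every $\epsilon>0$, one has $|F|\le F'+F''$ with $F'$ negligible, $F''\ge0$ and $\E_\delta e^{F''/\epsilon}\le3$.
\end{itemize}

\begin{lemma}\label{cond}
Let $(K_\delta)$ be admissible of order $m$.
\begin{enumerate}
\item[(i)] If $\Theta\ge0$ is a function of $W$ with symmetric convex sublevel sets, conditioning does not increase its tail probabilities. In particular, measurable seminorms are tame.
\item[(ii)] Suppose that, given $(W^k)_{k\ne j}$, $F$ is a Wiener integral against $W^j$ with variance $\mathcal V$. If $\mathcal V$ is negligible, so is $F$.
\item[(iii)] If $e=\Pi e$, then $W^j(e)^2$ is negligible. If $h\in\HH$ and $F$ is negligible, then $\Lambda=\exp(-W(\hat h)-\frac12\|\hat h\|_{L^2}^2+F)$ satisfies
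\[
\E_\delta\Lambda\to e^{-|h|^2_\HH/2},\qquad\limsup_{\delta\to0}\E_\delta\Lambda^2<\infty .
\]
\item[(iv)] Let $v$ be progressive, with $\|v\|_{L^2}\le\delta^{m/2+c}\Theta$ on $\{B\in K_\delta\}$ for some $c>0$ and some tame $\Theta$. Then $\int_0^1v\,dW$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the correlation inequality.

(ii) Given the other coordinates, the condition on $W^j$ is symmetric and convex. By the correlation inequality, $\E_\delta e^{p|F|}\le\E_\delta e^{p\sqrt{\mathcal V}|\mathcal N|}$, where $\mathcal N$ is an independent standard normal variable. Now use $\sqrt{\mathcal V}|\mathcal N|\le\mathcal V/\epsilon+\epsilon\mathcal N^2/4$ and $(*)$.

(iii) Approximate $e$ by a finite combination $e'$ of the $k_t$. Then $W^j(e')=O(\delta)$ on $K_\delta$, and we apply (i) to $|W^j(e-e')|$ and conclude by $(*)$. Consequently $W(\Pi\hat h)$ is negligible. Since $W(\hat h-\Pi\hat h)$ is independent of $B$, the claims on $\Lambda$ follow by Cauchy--Schwarz.

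(iv) Let $M=\int_0^1 v\,dW$ and $\lambda=\delta^{-m-c}$. The variables $\exp(\pm\lambda M-\frac12\lambda^2\|v\|^2_{L^2})$ have mean at most $1$. So $\Xi=(\lambda|M|-\frac12\lambda^2\|v\|_{L^2}^2-C\delta^{-m})_+$ satisfies $\E_\delta e^\Xi\le3$. On $K_\delta$ we have $|M|\le\delta^c\Theta^2+C\delta^c+\Xi/\lambda$.
\end{proof}

The next result, proved in Appendix 1, produces the divergence in \eqref{OM}.

\begin{proposition}\label{quad}
Let $\chi\in W^{s,2}(0,1)$ be matrix-valued, $s=\min(1,H+\frac12)$. For every admissible family,
\[
\int_0^1\langle I^\alpha(\chi B),dW\rangle+\frac12\int_0^1\tr\chi_t\,dt\quad\text{is negligible.}
\]
\end{proposition}

\section{Good Approximations}

\subsection{Definition}

The following is the conditional counterpart of a good sequence. The functional $\Phi$ may depend on the rough signal itself, so that $\Phi(x^\delta)$ is a mixed integral.

\begin{definition}
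Let $x$ be a process and $\Phi$ a random linear functional of paths. A family $(x^\delta)$ of Lipschitz processes is a \emph{good approximation of $x$ for $\Phi$} if $\Phi(x)-\Phi(x^\delta)$ is negligible.
\end{definition}

\subsection{Polygons as good approximations of Brownian motion}

Let $D$ be the dyadic subdivision whose mesh $2^{-n}$ lies in $(\delta^{2m}/2,\delta^{2m}]$. Let $W^D$ be the piecewise linear interpolation of $W$ along $D$.

\begin{theorem}\label{poly}
Let $(K_\delta)$ be admissible of order $m$, and $\eta\le1/(8m)$. Let $v$ be continuous and adapted, with $v_0=0$ and $\|v\|_{1/2-\eta}\le\delta\Theta$ on $K_\delta$ for some tame $\Theta$. Then $W^D$ is a good approximation of $W$ for $x\mapsto\int_0^1v\,dx$, and $\int_0^1v\,dW^D$ is negligible. Hence $\int_0^1v\,dW$ is negligible.
\end{theorem}

\begin{proof}
Enlarging $\Theta$, we assume $\|W\|_{1/2-\eta}\le\Theta$. Let $s_j$ be the left-point Riemann sum of $\int v\,dW$ with mesh $2^{-j}$. Then $s_0=0$, and on $K_\delta$
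\[
|s_{j+1}-s_j|\le2^{2j\eta}\delta\Theta^2,\qquad\Big|\int_0^1v\,dW^D-s_n\Big|\le2^{2n\eta}\delta\Theta^2 .
\]
Since $2^{2n\eta}\le2\delta^{-1/2}$, both $s_n$ and $\int v\,dW^D$ are bounded by $C\delta^{1/2}\Theta^2$. They are therefore negligible.

Next, $\int v\,dW-s_n=\int(v-v^D)\,dW$, where $v^D$ is the left-point step approximation of $v$. On $K_\delta$ we have $\|v-v^D\|_{L^2}\le2^{-n/4}\delta\Theta\le\delta^{m/2+1}\Theta$. Lemma \ref{cond}(iv) applies.
\end{proof}

\subsection{Moving averages as good approximations of fractional Brownian motion}\label{sec:cubic}

In this subsection $H>1/2$. We set
\[
\kappa=\frac1{2H}\in\Big(\frac12,1\Big),\qquad\ell=\delta^{1/H}=\delta^{2\kappa},\qquad\gamma=\frac12+2\eta,\qquad\gamma'=H-\frac12+\eta .
\]
We write $X\preceq X'$ if $X\le C\delta^{-c\eta}X'$, where $c$ depends only on $H$. The number $\eta$ is taken small enough, in terms of $H$, for these losses to be absorbed by the strict inequalities between exponents that appear below.

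If $f_0=0$, $\|f\|_\infty\le C\delta$ and $\theta:=1+\|f\|_\beta\le C/\delta$, then \eqref{interp} gives
\begin{equation}\label{int2}
\|f\|_\gamma\preceq\delta^{1-\kappa}\theta^\kappa,\qquad\|f\|_{\gamma'}\preceq\delta^\kappa\theta^{1-\kappa}.
\end{equation}

For $\beta$-H\"older paths $f,g$ starting at $0$, we define with Young integrals
\[
J_\tau(f,g)_t=\int_{t-\tau}^t(f_s-f_t)\,dg_s,\qquad\CC(f,g)=\frac{1-\alpha}{\Gamma(\alpha)}\int_0^\infty\tau^{\alpha-2}J_\tau(f,g)\,d\tau .
\]
The path $\CC(f,g)$ is the commutator of $I^\alpha$ and $f$, applied to $\dot g$. The following lemma is proved in Appendix 2.

\begin{lemma}\label{comm}
For $p\in\{2,\infty\}$, and uniformly in $T\le1$,
\begin{gather}
\|J_\tau(f,g)\|_{L^p}\le C\tau^{\gamma+\beta}\|f\|_\gamma[g]_p,\label{J}\\
\|\CC(f,g)\|_{L^2}\le C\|f\|_\gamma[g]_2,\qquad\|\CC(f,g)\|_{L^2}\le C\|f\|_{\gamma'}\|\dot g\|_{L^2},\label{C}\\
I^\alpha\Big(\int_0^\cdot f\,dg\Big)=\int_0^\cdot f\,d(I^\alpha g)+\int_0^\cdot\CC(f,g)_t\,dt .\label{id}
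\end{gather}
\end{lemma}

Let $\xi=I^\alpha\dot S$. This is an $\mathcal F_0$-measurable Gaussian process, with $\E|\xi_t|^2=C/t$ by scaling. Put
\[
\mathfrak m=\sup_{\tau\le\ell}\tau^{-\beta}\|\Delta^2_\tau B\|_{L^2},\qquad
\Theta=1+\|B\|_\beta+\|t^\eta\xi_t\|_{L^2}+\ell^{-1/2}(\mathfrak m-C_0)_+,
\]
where $C_0$ is the median of $2\|B\|_\beta$. These norms are taken on $[0,1]$.

\begin{lemma}\label{mod}
$\Theta$ is tame for every admissible family. Suppose that $\|B\|_\infty\le C\delta$ and $\theta:=1+\|B\|_\beta\le C/\delta$ on some interval $[0,T]$. Then, on this interval,
\begin{equation}\label{lin}
\theta^\kappa[B]_2\le C\Theta .
\end{equation}
\end{lemma}

\begin{proof}
The seminorm $\mathfrak m$ is at most $2\|B\|_\beta$. By \eqref{CM}, it is at most $C\ell^{1/2}$ on the unit ball of $\HH$. Borell's inequality gives the last term of $\Theta$ a Gaussian tail, uniformly in $\delta$. Tameness follows from Lemma \ref{cond}(i).

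For $\tau>\ell$ we have $\|\Delta_\tau^2B\|_{L^2(0,T)}\le C\delta\le C\tau^\beta$. Hence $\|\Delta_\tau^2B\|_{L^2(0,T)}\le C\tau^\beta(1+\delta^\kappa\Theta)$ for all $\tau$. Iterating $\Delta_\tau=\frac12\Delta_\tau^2+\frac12\Delta_{2\tau}$ gives $[B]_2\le C(1+\delta^\kappa\Theta)$. Finally, $\theta^\kappa\le\Theta$ and $(\delta\theta)^\kappa\le C$.
\end{proof}

The point of \eqref{lin} is that its right side is linear in $\Theta$.

\begin{theorem}\label{cubic}
Let $(K_\delta)$ be admissible of order $1/H$ and contained in $\{\|\cdot\|_\beta\le4/\delta\}$. Let $\chi\in C^1$, $i\ne j$, and let $k$ be any index. Put
\[
\Phi(x)=\int_0^1\CC(\chi B^k,x)\,dW^i .
\]
If $k\neq j$, then $(B^j)^{(\sqrt\delta)}$ is a good approximation of $B^j$ for $\Phi$. In all cases, $\Phi(B^j)$ is negligible.
\end{theorem}

\begin{proof}
Let $f=\chi B^k$ and $\theta=1+\|B\|_\beta$. All pathwise bounds below are on $K_\delta$.

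If $k=j$, the integrand does not depend on $W^i$. By \eqref{C}, \eqref{int2} and \eqref{lin}, its $L^2$ norm is $\preceq\delta^{1-\kappa}\Theta$. We conclude by Lemma \ref{cond}(ii).

Now let $k\ne j$. The derivative of $(B^j)^{(\sqrt\delta)}$ is bounded by $C\sqrt\delta$. By \eqref{C} and \eqref{int2}, the integrand of the mixed integral $\Phi((B^j)^{(\sqrt\delta)})$ has $L^2$ norm $\preceq\delta^{\kappa+1/2}\Theta$. So this integral is negligible, by Lemma \ref{cond}(iv).

It remains to prove goodness. Given the coordinates other than $j$, we can write $\CC(f,B^j-(B^j)^{(\sqrt\delta)})_t=W^j(c_t)$. Here $c_t\in L^2(\R)$ is adapted and does not depend on $W^j$. By the stochastic Fubini theorem,
\[
\Phi\big(B^j-(B^j)^{(\sqrt\delta)}\big)=W^j(M),\qquad M=\int_0^1c_t\,dW^i_t\in L^2(\R).
\]
By Lemma \ref{cond}(ii), it is enough to show that $|M|^2$ is negligible.

Let $A=\int_0^1c_t\otimes c_t\,dt$. Its trace is the mean of $\|\CC(f,B^j-(B^j)^{(\sqrt\delta)})\|^2_{L^2}$ over an unconditioned $B^j$. Its operator norm is the supremum of $\|\CC(f,g-g^{(\sqrt\delta)})\|^2_{L^2}$ over $|g|_\HH\le1$. The two bounds in \eqref{C}, together with \eqref{CM} and \eqref{int2}, give
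\[
\tr A\preceq\delta^{2-2\kappa}\theta^{2\kappa},\qquad\|A\|\preceq\lambda^{-1}\theta^{2-2\kappa},\qquad\text{where }\lambda^{-1}=\delta^{2\kappa+H-1/2}.
\]

We now use the method of mixtures \cite{PKL}. For each $e$, the variable $\exp(\langle e,M\rangle-\frac12\langle Ae,e\rangle)$ has mean at most $1$. Average over a Gaussian $e$ of covariance $\lambda\,\mathrm{Id}$ in a finite-dimensional subspace, and use $\det(1+\lambda A)\le e^{\lambda\tr A}$. Letting the subspace grow, we get from Fatou's lemma
\[
\E\exp\frac12\Big(\frac{|M|^2}{\lambda^{-1}+\|A\|}-\lambda\tr A\Big)\le1 .
\]
Hence there is $\Xi\ge0$, with $\E_\delta e^{\Xi/2}\le2$, such that
\[
|M|^2\le(\lambda^{-1}+\|A\|)\big(C\delta^{-2\kappa}+\Xi+\lambda\tr A\big)\preceq\delta^{H-1/2}(\theta^2+\Xi)+\delta^{2-2\kappa}\theta^2 .
\]
In the last step we used $\delta^{2\kappa}\theta^{2-2\kappa}\le C\delta^{4\kappa-2}\le C$. The right side is negligible.
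\end{proof}

\section{Onsager--Machlup Functionals}

\subsection{The case of additive noise, $H\in(0,1)$}

Let $b:\R^d\to\R^d$ be $C^2$ and bounded, with bounded derivatives. Let $Y$ solve
\[
Y_t=x+\int_0^tb(Y_s)\,ds+B_t .
\]
Let $N$ be a norm on paths starting at $0$ which is invariant under the change of sign of each coordinate. We assume that $c\|\cdot\|_\infty\le N\le C\|\cdot\|_{\beta_0}$ for some $\beta_0<H$. The uniform norm, the H\"older norms of order less than $H$ and the $p$-variation norms with $p>1/H$ all qualify.

\begin{theorem}\label{add}
Let $H\in(0,1)$, $\phi\in x+\HH$ and $h=\phi-x-\int_0^\cdot b(\phi_s)\,ds$. Then
\[
\lim_{\delta\to0}\frac{\PP(N(Y-\phi)\le\delta)}{\PP(N(B)\le\delta)}=\exp\Big(-\frac12|h|_\HH^2-\frac12\int_0^1\dv b(\phi_t)\,dt\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{SB}, the sets $K_\delta=\{N\le\delta\}$ are admissible of order $m=1/(H-\beta_0)$. Choose $\eta\le1/(8m)$ and $\gamma$ with $\max(0,-\alpha)<\gamma<\beta$. As $b(\phi)$ is $H$-H\"older, $h$ belongs to $\HH$.

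Set
\[
\tilde B=Y-\phi,\qquad u=\hat h-I^\alpha\big(b(\phi+\tilde B)-b(\phi)\big),\qquad\tilde W=W-\int_0^\cdot u\,dt,
\]
with $\tilde W=W$ at negative times. Then $\tilde B=I^{-\alpha}\tilde W+S$.

By \eqref{HL} and \eqref{interp}, $\|u-\hat h\|_\infty\le C(1+\|B\|_\beta)^{\gamma/\beta}$, so Novikov's condition holds. Girsanov's theorem gives a measure $\tilde\PP$ under which $(\tilde W,\tilde B)$ has the original law of $(W,B)$. The ratio we want is
\[
\tilde\E_\delta\exp\Big(-\int_0^1\langle u,d\tilde W\rangle-\frac12\|u\|^2_{L^2}\Big).
\]

Write $b(\phi+\tilde B)-b(\phi)=\chi\tilde B+f$, where $\chi=b'(\phi)\in W^{s,2}$. Let $\Theta=1+\|\tilde B\|_\beta$. On $K_\delta$ we have $\|f\|_\beta\le C\delta\Theta$. Hence $\|I^\alpha f\|_{1/2-\eta}\le C\delta\Theta$ by \eqref{HL}, and Theorem \ref{poly} shows that $\int\langle I^\alpha f,d\tilde W\rangle$ is negligible.

By Proposition \ref{quad}, $\int\langle I^\alpha(\chi\tilde B),d\tilde W\rangle$ equals $-\frac12\int\dv b(\phi)\,dt$ up to a negligible term. Finally, \eqref{HL} and \eqref{interp} give $\|u-\hat h\|_{L^2}\le C\delta^{1-\gamma/\beta}\Theta$ on $K_\delta$. So $\|u\|^2_{L^2}-\|\hat h\|^2_{L^2}$ is negligible. Lemma \ref{cond}(iii) finishes the proof.
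\end{proof}

\subsection{The case of multiplicative noise, $H>1/2$}

Let $V_0,\dots,V_d$ be smooth bounded vector fields with bounded derivatives. Assume that the matrix $V=(V_1,\dots,V_d)$ is invertible everywhere. Equation \eqref{SDE} is understood in Young's sense. Give $\R^d$ the Riemannian metric in which $V_1,\dots,V_d$ are orthonormal, with distance $\rho$ and divergence $\dv$. The norm $\|B\|_\infty$ is built on the Euclidean norm.

\begin{theorem}\label{mult}
Let $H\in(1/2,1)$, and let $\phi$ be a $C^2$ curve starting at $x$. Define $h$ by $h_0=0$ and $\dot\phi=V_0(\phi)+V(\phi)\dot h$. Then, as $\delta\to0$,
\[
\frac{\PP\big(\sup_{t\le1}\rho(Y_t,\phi_t)\le\delta\big)}{\PP(\|B\|_\infty\le\delta)}
\]
converges to the quantity \eqref{OM}.
\end{theorem}

We keep the notation of Section \ref{sec:cubic}. After setting up coordinates, we split the proof into three lemmas.

Let $\Psi(t,z)=\exp_{\phi_t}(V(\phi_t)z)$. While $Y$ is close to $\phi$, write $Y_t=\Psi(t,Z_t)$, so that $\rho(Y_t,\phi_t)=|Z_t|$. The chain rule gives
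\[
dB=\Sigma(t,Z)\,dZ+a(t,Z)\,dt,\quad\Sigma=V(\Psi)^{-1}\partial_z\Psi,\quad a=V(\Psi)^{-1}\big(\partial_t\Psi-V_0(\Psi)\big).
\]
These functions are smooth in $z$, and they and their $z$-derivatives are $C^1$ in $t$.

We have $\Sigma(t,0)=1$. The matrix $\Sigma^T\Sigma$ is the metric in normal coordinates, so it equals $1+O(|z|^2)$. The polar decomposition of $\Sigma$ therefore reads
\[
\Sigma=R(1+q),\qquad R\in SO(d),\quad R=1+\omega_tz+O(|z|^2),\quad q=O(|z|^2),
\]
where the matrix $\omega_tz$ is antisymmetric and linear in $z$.

Moreover $a(t,0)=\dot h_t$. Put $\chi_t=\partial_za(t,0)$ and $X_t=V_0+V\dot h_t$. Differentiating $a-\dot h=V(\Psi)^{-1}(\partial_t\Psi-X_t(\Psi))$ at $z=0$ gives
\begin{equation}\label{div}
\tr\chi_t=\frac d{dt}\log|\det V(\phi_t)|-\sum_k\partial_kX^k_t(\phi_t)=-\dv X_t(\phi_t),
\end{equation}
because the Riemannian volume is $|\det V|^{-1}dx$.

Let
\[
T=1\wedge\inf\{t:\ |Z_t|>\delta\ \text{ or }\ \|Z\|_{\beta;[0,t]}>1/\delta\}.
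\]
In the three lemmas, norms are taken on $[0,T]$ and $\delta$ is small. We write $R$ and $q$ for $R(t,Z_t)$ and $q(t,Z_t)$, and we set $\theta=1+\|Z\|_\beta\le2/\delta$.

The term $q$ changes the local size of the noise, so Girsanov's theorem cannot remove it. We shall translate away its moving average instead. Define
\[
Q=\int_0^\cdot q\,dZ,\qquad G=Q-Q^{(\ell)},\qquad\tilde B=Z+G .
\]

\begin{lemma}\label{L1}
For $p\in\{2,\infty\}$ and $\tau\le\ell$,
\begin{gather}
\|\Delta_\tau Q\|_{L^p}\preceq\delta^2\theta^\kappa\tau^\beta[Z]_p,\label{Q}\\
[G]_p\le\delta[Z]_p,\qquad\|G\|_\infty\preceq\delta^3\theta^{1+\kappa},\qquad\|G\|_\gamma\preceq\delta^{2-\kappa}\theta^\kappa .\label{G}
\end{gather}
In particular, $\|\tilde B\|_\infty\le2\delta$ and $\frac12[Z]_p\le[\tilde B]_p\le2[Z]_p$. Furthermore, $\theta\le C(1+\|B\|_\beta)$.
\end{lemma}

\begin{proof}
We have $\Delta_\tau Q=q\,\Delta_\tau Z+J_\tau(q,Z)$, with $|q|\le C\delta^2$ and $\|q\|_\gamma\le C\delta\|Z\|_\gamma$. By \eqref{int2}, $\|Z\|_\gamma\ell^\gamma\preceq\delta\theta^\kappa$. So \eqref{Q} follows from \eqref{J}.

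Since $G=\ell^{-1}\int_0^\ell\Delta_rQ\,dr$,
\[
\|G\|_{L^p}\le\sup_{r\le\ell}\|\Delta_rQ\|_{L^p},\qquad\|\Delta_\tau G\|_{L^p}\le2\sup_{r\le\tau\wedge\ell}\|\Delta_rQ\|_{L^p}\quad(\tau>0).
\]
We obtain \eqref{G} from \eqref{Q}, using $\ell^\beta\preceq\delta$, $\ell^{\beta-\gamma}\preceq\delta^{1-\kappa}$, $\theta\le2/\delta$ and $\kappa<1$.

For the last claim, write $\Delta_\tau B=\Sigma\,\Delta_\tau Z+J_\tau(\Sigma-1,Z)+O(\tau)$. For $\tau\le\ell$, the middle term is $\preceq\delta^{1-\kappa}\tau^\beta\|Z\|_\beta$, which can be absorbed. For $\tau>\ell$ we have $|\Delta_\tau Z|\le2\delta\le2\tau^\beta$.
\end{proof}

\begin{lemma}\label{L2}
On $[0,T]$, put
\[
u=(R-1)\xi+R\,I^\alpha\dot Q^{(\ell)}+\CC\big(R-1,\tilde B+Q^{(\ell)}\big)+I^\alpha a(\cdot,Z).
\]
There are a probability $\tilde\PP\sim\PP$ and a two-sided $\tilde\PP$-Brownian motion $\tilde W$, equal to $W$ at negative times, such that $\tilde B=I^{-\alpha}\tilde W+S$ on $[0,T]$ and
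\[
\frac{d\PP}{d\tilde\PP}=\exp\Big(-\int_0^T\langle R^Tu,d\tilde W\rangle-\frac12\int_0^T|u|^2dt\Big).
\]
\end{lemma}

\begin{proof}
With $g=Z+Q=\tilde B+Q^{(\ell)}$, we have
\[
B=g+\int_0^\cdot(R-1)\,dg+\int_0^\cdot a(t,Z)\,dt .
\]
On $[0,T]$, define $\tilde W=I^\alpha(\tilde B-S)$. Then $I^\alpha g=\tilde W+\int(\xi+I^\alpha\dot Q^{(\ell)})\,dt$. Applying \eqref{id} to $W=I^\alpha(B-S)$ gives $dW=R\,d\tilde W+u\,dt$. Equivalently,
\[
d\tilde W=R^T(dW-u\,dt).
\]
This is a Young integral, since $\beta+\frac12-\eta>1$. It is also an It\^o integral, both being limits of left-point sums. After $T$ we put $d\tilde W=dW$.

On $[0,T]$ we have $\|Z\|_\beta\le1/\delta$, and
\begin{equation}\label{R}
|R-1|\le C\min(\delta,t^\beta/\delta)\preceq\delta t^\eta .
\end{equation}
With \eqref{Mar}, \eqref{C} and \eqref{Q}, this gives $\|u\|_{L^2}\le\delta^{-C}(1+\|t^\eta\xi\|_{L^2})$. This bound is $\mathcal F_0$-measurable, so Novikov's condition holds conditionally on $\mathcal F_0$.

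Let $\tilde\PP$ have density $\exp(\int_0^T\langle u,dW\rangle-\frac12\int_0^T|u|^2dt)$. It agrees with $\PP$ on $\mathcal F_0$. As $R$ is orthogonal, the theorems of Girsanov and L\'evy show that $\tilde W$ is a $\tilde\PP$-Brownian motion.
\end{proof}

We extend $\tilde B$ to $[0,1]$ as $I^{-\alpha}\tilde W+S$. It is a fractional Brownian motion under $\tilde\PP$. From now on, $\Theta$ is the variable of Lemma \ref{mod} built from $\tilde W$. Lemmas \ref{mod} and \ref{L1} give
\begin{equation}\label{lin2}
\theta\le C\Theta,\qquad\theta^\kappa\big([Z]_2+[\tilde B]_2\big)\le C\Theta .
\end{equation}

\begin{lemma}\label{L3}
On $[0,T]$, we have $\|u-\hat h\|_{L^2}\preceq\delta^{1-\kappa}\Theta$ and
\[
R^Tu=\hat h+I^\alpha(\chi\tilde B)+\CC(\omega\tilde B,\tilde B)+v,\qquad\|v\|_{L^2}\preceq\delta\,\Theta .
\]
\end{lemma}

\begin{proof}
We go through the terms of $u$. By \eqref{R}, $\|(R-1)\xi\|_{L^2}\preceq\delta\Theta$.

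As $\dot Q^{(\ell)}=\ell^{-1}\Delta_\ell Q$, the bounds \eqref{Q} and \eqref{lin2} give
\[
\|\dot Q^{(\ell)}\|_{L^2}\preceq\delta^{3-2\kappa}\Theta,\qquad\|\Delta_\tau\dot Q^{(\ell)}\|_{L^2}\preceq\delta^2\ell^{-1}(\tau\wedge\ell)^\beta\Theta .
\]
By \eqref{Mar}, $\|I^\alpha\dot Q^{(\ell)}\|_{L^2}\preceq\delta^2\ell^{-1/2}\Theta=\delta^{2-\kappa}\Theta$. By \eqref{int2}, $\|R-1\|_{\gamma'}\preceq\delta^{2\kappa-1}\le1$. So the second bound in \eqref{C} gives
\[
\|\CC(R-1,Q^{(\ell)})\|_{L^2}\preceq\delta^{3-2\kappa}\Theta .
\]

Next, \eqref{int2} and \eqref{G} give
\[
\|R-1-\omega\tilde B\|_\gamma\le C\big(\delta\|Z\|_\gamma+\|G\|_\gamma\big)\preceq\delta^{2-\kappa}\theta^\kappa .
\]
By \eqref{C} and \eqref{lin2}, $\|\CC(R-1-\omega\tilde B,\tilde B)\|_{L^2}\preceq\delta^{2-\kappa}\Theta$.

Finally, $\hat h=I^\alpha\dot h$, and $\|a(\cdot,Z)-\dot h-\chi\tilde B\|_\beta\le C\delta\theta$ by \eqref{G}. By \eqref{HL}, the image of this difference under $I^\alpha$ is bounded by $C\delta\Theta$.

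Both $2-\kappa$ and $3-2\kappa$ exceed $1$. So $u$ has the expansion claimed for $R^Tu$. The two explicit terms satisfy
\[
\|I^\alpha(\chi\tilde B)\|_{L^2}\preceq\delta^\kappa\Theta,\qquad\|\CC(\omega\tilde B,\tilde B)\|_{L^2}\preceq\delta^{1-\kappa}\Theta .
\]
This proves the bound on $u-\hat h$. It also shows that $\|(R^T-1)u\|_{L^2}\preceq\delta\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Let $p(r)=\PP(\|B\|_\infty\le r)$. Suppose that $Y$ stays in the tube and that $T<1$. Then $\|Z\|_{\beta;[0,T]}=1/\delta$, so $\|B\|_\beta\ge c/\delta$ by Lemma \ref{L1}. This has probability $O(e^{-c'\delta^{-2}})$, which is $o(p(\delta))$ by \eqref{SB} because $1/H<2$. It therefore suffices to study $\PP(T=1)$.

\emph{The density.} On $\{T=1\}$, Lemmas \ref{L2} and \ref{L3} give $d\PP/d\tilde\PP=e^{\frac12\int\tr\chi}\Lambda$, where $\Lambda=\exp(-\tilde W(\hat h)-\frac12\|\hat h\|^2_{L^2}+F)$ and
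\begin{multline*}
-F=\Big(\int_0^1\langle I^\alpha(\chi\tilde B),d\tilde W\rangle+\frac12\int_0^1\tr\chi\,dt\Big)+\int_0^1\langle\CC(\omega\tilde B,\tilde B),d\tilde W\rangle\\
+\int_0^T\langle v,d\tilde W\rangle+\frac12\int_0^T\big(|u|^2-|\hat h|^2\big)dt .
\end{multline*}
We use these formulas to define $F$ and $\Lambda$ on the whole space.

Condition $\tilde B$ on any family satisfying the hypotheses of Theorem \ref{cubic}. Then all four terms of $F$ are negligible.
\begin{itemize}
\item The first is covered by Proposition \ref{quad}.
\item The second is a finite sum of the terms in Theorem \ref{cubic}, because $\omega_tz$ has zero diagonal.
\item The third is covered by Lemma \ref{cond}(iv), because $m/2=\kappa<1$.
\item The fourth is covered by the bound on $u-\hat h$ in Lemma \ref{L3}.
\end{itemize}
So Lemma \ref{cond}(iii) applies to $\Lambda$.

\emph{The tube.} By Lemma \ref{L1}, there is a function $\epsilon(y)=C\delta^{2-c\eta}y^{1+\kappa}$ such that, on $[0,T]$,
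\[
\|\tilde B-Z\|_\infty\le\delta\,\epsilon(y)\qquad\text{whenever }\|\tilde B\|_\beta\le y,\ y\ge1 .
\]
For $y\le4/\delta$ and small $\delta$, we have $\epsilon(y)\le1/4$. Let $y_n=2^n\delta^{-\eta}$, for those $n\ge0$ with $y_n\le4/\delta$. Define the events
\begin{align*}
K^n&=\{\|\tilde B\|_\infty\le\delta(1+\epsilon(y_n)),\ \|\tilde B\|_\beta\le y_n\},\\
K^-&=\{\|\tilde B\|_\infty\le\delta(1-2\epsilon(y_0)),\ \|\tilde B\|_\beta\le y_0\},
\end{align*}
with norms on $[0,1]$. By \eqref{SB} and the correlation inequality, they satisfy the hypotheses of Theorem \ref{cubic}, with constants independent of $n$.

On $K^-$, neither of the two thresholds defining $T$ is reached on $[0,T]$, so $T=1$. On $\{T=1\}$ we have $\|\tilde B\|_\beta\le2/\delta$. Hence
\begin{equation}\label{sand}
K^-\subset\{T=1\}\subset K^0\cup\bigcup_{n\ge1}\big(K^n\cap\{\|\tilde B\|_\beta>y_{n-1}\}\big).
\end{equation}

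The function $-\log p$ is convex, nonnegative and decreasing. By \eqref{SB}, its slope on $[\delta/2,\infty)$ is therefore $O(\delta^{-1-1/H})$. This gives
\[
|\log p(\delta(1\pm\epsilon))-\log p(\delta)|\le C\epsilon\,\delta^{-1/H},\qquad0\le\epsilon\le1/2 .
\]
Since $1/H<2$ and $1+\kappa<2$, there is $c_1>0$, depending only on $H$, such that $\epsilon(y)\delta^{-1/H}\le C\delta^{c_1}y^2$ for $y\ge1$. We take $\eta<c_1/2$. Together with the correlation inequality, we obtain
\[
\tilde\PP(K^-)\sim\tilde\PP(K^0)\sim p(\delta),\qquad\tilde\PP(K^n)\le p(\delta)\,e^{C\delta^{c_1}y_n^2}.
\]

By Lemma \ref{cond}(iii), both $\tilde\E[\Lambda;K^-]/p(\delta)$ and $\tilde\E[\Lambda;K^0]/p(\delta)$ tend to $e^{-|h|^2_\HH/2}$. The same lemma applies to every choice $n=n(\delta)$. So $\tilde\E[\Lambda^2\,|\,K^n]\le C$, uniformly in $n$, for small $\delta$. By Cauchy--Schwarz, Lemma \ref{cond}(i) and Fernique's theorem,
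\[
\frac1{p(\delta)}\sum_{n\ge1}\tilde\E\big[\Lambda;K^n,\ \|\tilde B\|_\beta>y_{n-1}\big]\le C\sum_{n\ge1}e^{(C\delta^{c_1}-c)y_n^2}\longrightarrow0 .
\]
With \eqref{sand}, this shows that
\[
\frac{\PP(T=1)}{p(\delta)}\longrightarrow\exp\Big(-\frac12|h|^2_\HH+\frac12\int_0^1\tr\chi_t\,dt\Big).
\]
By \eqref{div}, this is \eqref{OM}.
\end{proof}

\section{Appendix 1}

\begin{proof}[Proof of Proposition \ref{quad}]
We treat one entry at a time. So let $\chi$ be scalar and $F=\int_0^1I^\alpha(\chi B^i)\,dW^j$. Fix $\gamma$ with $\max(0,-\alpha)<\gamma<\min(\beta,\frac12)$. Then $\chi$ is $\gamma$-H\"older.

If $i\ne j$, the conditional variance of $F$ is at most $C\|B\|_\gamma^2$, by \eqref{HL}. This is negligible by \eqref{interp}, and Lemma \ref{cond}(ii) applies.

Let $i=j$, and drop the index. Define an operator on $L^2(\R)$ by
\[
Ue=1_{[0,1]}\,I^\alpha\big(\chi\langle k_\cdot,e\rangle\big).
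\]
Then $F$ is the double Wiener integral of $\frac12A$, where $A=U+U^*$. We claim that $A$ is of trace class, with $\tr A=\int_0^1\chi$.

By \eqref{rep},
\[
U=U_0+\int_0^1I^\alpha(\chi1_{[r,1]})\otimes\zeta_r\,dr,
\]
where $U_0=I^\alpha\chi I^{1-\alpha}$ acts on $L^2(0,1)$. The functions $I^\alpha(\chi1_{[r,1]})$ are bounded in $L^2(0,1)$; for $\alpha<0$ this follows from \eqref{Mar}. Also, $\|\zeta_r\|_{L^2}$ is integrable in $r$. So the second term is of trace class. Its trace is zero, because $\zeta_r$ lives on negative times.

We next show that, for $a\in\{\alpha,1\}$, the operator $I^a\chi I^{1-a}-\chi I^1$ is of trace class with trace zero. Extend $\chi$ to an element of $W^{s,2}(\R)$ and write $\chi_t=\int e^{i\lambda t}\check\chi(\lambda)\,d\lambda$. As $\gamma<s-\frac12$, we have
\[
\int(1+|\lambda|)^\gamma|\check\chi(\lambda)|\,d\lambda<\infty .
\]
For $\chi_t=e^{i\lambda t}$, the operator has kernel $e^{i\lambda t}\nu(t-r)$, where $\nu$ vanishes at negative times and has Laplace transform
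\[
n(z)=(z+i\lambda)^{-a}z^{a-1}-z^{-1}.
\]
On the line $z=1+iy$, we have $|n(z)|\le C|\lambda||z|^{-2}$ for $|z|\ge2|\lambda|$. Estimating the two terms of $n$ separately on the rest of the line gives
\[
\int|n(1+iy)|\,dy\le C(1+|\lambda|)^\gamma .
\]
The inversion formula $\nu(t-r)=\frac1{2\pi}\int e^{zt}e^{-zr}n(z)\,dy$ exhibits the operator as an integral of rank one operators on $L^2(0,1)$. Its trace norm is thus at most $C(1+|\lambda|)^\gamma$. The same formula shows that $\nu$ is continuous, so the trace is $\nu(0)\int_0^1e^{i\lambda t}dt=0$. Integrating against $\check\chi$ proves the assertion.

Modulo trace class operators of trace zero, we therefore have $U_0\equiv\chi I^1\equiv I^1\chi$. Hence $A\equiv\chi(I^1+(I^1)^*)$. This operator has rank one and trace $\int\chi$, which proves the claim.

As $U=U\Pi$, we have $A=\Pi A+(1-\Pi)A\Pi$. So $\frac12A=\sum_ns_n\,e_n\otimes e_n'$, with $\sum|s_n|<\infty$ and unit vectors $e_n,e_n'$, one of which lies in the range of $\Pi$ for each $n$. It follows that
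\[
F+\frac12\int_0^1\chi_t\,dt=\sum_ns_nW(e_n)W(e_n').
\]
Each term is negligible, by Lemma \ref{cond}(i), (iii), the inequality $|xy|\le x^2/\epsilon+\epsilon y^2/4$, and $(*)$. For the tail of the series, put $\sigma_N=\sum_{n>N}|s_n|$. Jensen's inequality and Lemma \ref{cond}(i) give
\[
\E_\delta\exp\Big(\frac1{4\sigma_N}\sum_{n>N}|s_nW(e_n)W(e'_n)|\Big)\le\sqrt2 .
\]
One more use of $(*)$ ends the proof.
\end{proof}

\section{Appendix 2}

The estimates of Lemma \ref{comm} are elementary relatives of the commutator estimates in \cite{KPV}. The proof follows Young's argument \cite{Yo}.

\begin{proof}[Proof of Lemma \ref{comm}]
Approximate $J_\tau(f,g)_t$ by right-point sums over the dyadic subdivisions of $[t-\tau,t]$. The coarsest sum is zero. Put $\tau_n=2^{-n-1}\tau$. The difference between the sums of levels $n$ and $n+1$ has $2^n$ terms. Each is bounded by $\|f\|_\gamma\tau_n^\gamma|\Delta_{\tau_n}g_{t-r}|$, for some $r\ge0$ independent of $t$. So this difference has $L^p$ norm at most $2^n\tau_n^{\gamma+\beta}\|f\|_\gamma[g]_p$. Since $\gamma+\beta>1$, summing over $n$ gives \eqref{J}.

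We have $J_\tau=J_1$ for $\tau\ge1$, and $\alpha-2+\gamma+\beta=-1+\eta$. This gives the first bound in \eqref{C}.

If $\dot g\in L^2$, an integration by parts in $\tau$ gives
\[
\CC(f,g)_t=\frac1{\Gamma(\alpha)}\int_0^\infty\tau^{\alpha-1}(f_{t-\tau}-f_t)\,\dot g_{t-\tau}\,d\tau .
\]
As $\alpha+\gamma'=\eta>0$, Minkowski's inequality yields the second bound in \eqref{C}.

For smooth $f$ and $g$, this formula and \eqref{Mar} show that $\CC(f,g)=I^\alpha(f\dot g)-fI^\alpha\dot g$, which is \eqref{id}. Every term of \eqref{id} is continuous in $(f,g)$ for H\"older norms of order slightly below $\beta$. This follows from \eqref{HL}, the argument above, and Young's inequality, since $2\beta+\alpha>1$. So \eqref{id} extends to $\beta$-H\"older paths.
\end{proof}

\end{document}
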